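\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\jj}{{\bm j}}
\newcommand{\zz}{{\bm 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Balanced generalized weighing matrices with non-classical parameters over every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be the square of an odd prime power, or a power of $3$. For every $m\geq0$ we construct a balanced weighing matrix with parameters
$$
\left(1+2q^2\cdot\frac{q^{2m+2}-1}{q^2-1},\ q^{2m+2},\ \frac{q^{2m}(q^2-1)}{2}\right).
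$$
The case $q=3$ is the family of Kharaghani, Pender and Suda, and the case $m=0$ answers a question of theirs for these $q$. When $q=t^2$, the same parameters are realized over every group whose order divides $(t+1)/2$. Hence every finite group admits infinitely many families of balanced generalized weighing matrices with non-classical parameters.
\end{abstract}

\section{Introduction}

A $v\times v$ matrix $W$ with entries $0,\pm1$ and $WW^\top=kI$ is a \emph{weighing matrix} of weight $k$. It is \emph{balanced}, with parameters $(v,k,\lambda)$, if its nonzero positions form a symmetric $(v,k,\lambda)$ design. Replacing the signs by the elements of a finite group $\Gamma$ leads to the \emph{balanced generalized weighing matrices} BGW$(v,k,\lambda;\Gamma)$, which are surveyed in \cite{JK}.

The standard examples have the \emph{classical parameters} $(\frac{r^{d+1}-1}{r-1},r^d,r^d-r^{d-1})$, with $r$ a prime power. Among them are de Launey's matrices \cite{dL} over an arbitrary group of order $\sqrt r+1$, for square $r$. Kharaghani, Pender and Suda \cite{KPS} started from Mathon's sporadic matrix with parameters $(19,9,4)$ (see \cite{GM}) and obtained the non-classical family
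$$
\left(1+18\cdot\frac{9^{m+1}-1}{8},\ 9^{m+1},\ 4\cdot9^m\right).
$$
They asked whether a balanced weighing matrix with parameters $(2q^2+1,q^2,\frac{q^2-1}2)$ exists for each odd prime power $q$, and pointed out that suitable examples would generate further families. Their sequel \cite{KPS2} gives a recursion for weighing matrices of any prime power weight, and a separate one for the symmetric designs in question, but no new starting matrix of this kind. We know of no earlier answer to their question for any $q>3$.

In this paper we construct, for all $m\geq0$, a
\begin{equation}\label{eq:par}
\mathrm{BGW}\left(1+2Q\cdot\frac{Q^{m+1}-1}{Q-1},\ Q^{m+1},\ \frac{Q^m(Q-1)}2;\ \Gamma\right)
\end{equation}
in the following cases (Theorem~\ref{thm:main}), where $t$ is any odd prime power:
\begin{itemize}
\item $\Gamma=\{1,-1\}$, and $Q$ is $t^4$ or a power of $9$;
\item $\Gamma$ is any group, abelian or not, of order dividing $(t+1)/2$, and $Q$ is a power of $t^4$.
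\end{itemize}
The family of \cite{KPS} is the single case $Q=9$. We thus obtain infinitely many families of balanced weighing matrices in each odd characteristic, and a positive answer to the question whenever $q$ is a square or a power of $3$. The other values of $q$ remain open, and Proposition~\ref{prop:nec} shows that the starting configuration we use does not exist for them.

The division of the matrix into a residual part and a derived part, the latter built from an orthogonal array, is taken from \cite{KPS}. The starting matrices come from a connection with Hadamard difference sets, specifically with the work of Turyn \cite{T84}, Xia \cite{X}, Wilson and Xiang \cite{WX} and Chen \cite{C}. We prove directly what we need from that theory.

\section{Preliminaries}

\subsection{BGWs over a finite group}
Throughout, $\Gamma$ is a multiplicative group of order $n\geq2$. The symbols $I$, $J$, $\jj$ and $\zz$ stand for identity matrices, all-one matrices, all-one columns and zero columns, with sizes determined by the context. For a matrix $W$ with entries in $\Gamma\cup\{0\}$, let $\overline W$ be the $(0,1)$-matrix with the same support.

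Such a matrix $W=(w_{ij})$ of order $v$ is a BGW$(v,k,\lambda;\Gamma)$ if every row has $k$ nonzero entries and, for $i\neq j$, every element of $\Gamma$ occurs $\lambda/n$ times among the quotients $w_{ih}w_{jh}^{-1}$ with $w_{ih},w_{jh}\neq0$.

We compute in the algebra
$$
\Lambda=\mathbb C[\Gamma]\Big/\mathbb C\sum_{\gamma\in\Gamma}\gamma ,
$$
in which $\Gamma\cup\{0\}$ embeds. It has a conjugate-linear involution $*$ with $\gamma^*=\gamma^{-1}$. For a matrix $W$ over $\Lambda$, we write $W^*$ for the transpose with $*$ applied to each entry. If $\Gamma=\{1,-1\}$, then $\Lambda=\mathbb C$.

\begin{lemma}\label{lem:bgw}
Let $W$ be a matrix of order $v$ with entries in $\Gamma\cup\{0\}$. If $\overline W\,\overline W^\top=(k-\lambda)I+\lambda J$, and $WW^*=kI$ over $\Lambda$, then $W$ is a BGW$(v,k,\lambda;\Gamma)$.
\end{lemma}
\begin{proof}
Each row has $k$ nonzero entries, and two distinct rows give $\lambda$ quotients. Their sum vanishes in $\Lambda$, so all elements of $\Gamma$ occur equally often.
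\end{proof}

\subsection{Characters}
Let $G$ be an additive abelian group of order $Q$, with character group $\widehat G$ and trivial character $\psi_0$. The indicator function of $S\subseteq G$ is $\one_S$. For $f\colon G\to\Lambda$ put $\widehat f(\psi)=\sum_xf(x)\psi(x)$. Orthogonality of characters gives, for $f,g\colon G\to\Lambda$, $r\in\Lambda$ and $a,b\in G$,
\begin{equation}\label{eq:corr}
\sum_{c\in G}f(a+c)\,r\,g(b+c)^*=\frac1Q\sum_{\psi\in\widehat G}\widehat f(\psi)\,r\,\widehat g(\psi)^*\,\psi(b-a).
\end{equation}
We use the same letter for a function $f$ and for the matrix $(f(y-x))_{x,y\in G}$.

For $S\subseteq G$ and $T\subseteq\widehat G$, we say that $f$ has \emph{type} $(S,T)$ if
\begin{itemize}
\item $f(x)\in\Gamma$ for $x\in S$, and $f(x)=0$ for $x\notin S$;
\item $\widehat f(\psi)\widehat f(\psi)^*=Q$ for $\psi\in T$, and $\widehat f(\psi)=0$ for $\psi\notin T$.
\end{itemize}

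Let $\theta$ be the canonical additive character of a finite field $F$. Let $\chi$ be a nontrivial multiplicative character, with $\chi(0)=0$ and Gauss sum $g(\chi)=\sum_x\chi(x)\theta(x)$. Then $|g(\chi)|^2=|F|$ and
\begin{equation}\label{eq:gauss}
\sum_{x\in F}\chi(x)\theta(ax)=\chi^{-1}(a)g(\chi)\qquad(a\in F).
\end{equation}
The next lemma is the known evaluation behind uniform cyclotomy \cite{BMW}.

\begin{lemma}\label{lem:gauss}
Let $t$ be a prime power and $e\geq1$. Every nontrivial multiplicative character $\chi$ of $\F_{t^{4e}}$ of order dividing $t+1$ has $g(\chi)=-t^{2e}$.
\end{lemma}
\begin{proof}
Since the order of $\chi$ divides $t^2-1$, it is the lift, via the norm, of a character $\chi'$ of $\F_{t^2}$ of the same order. Stickelberger's theorem \cite[Theorem~5.16]{LN} gives $g(\chi')=\pm t$. The Davenport--Hasse theorem \cite[Theorem~5.14]{LN} gives $g(\chi)=(-1)^{2e-1}g(\chi')^{2e}$.
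\end{proof}

\subsection{Orthogonal arrays}
Let $Q$ be a prime power, $m\geq0$ and $N=\frac{Q^{m+1}-1}{Q-1}$. Number the coordinates of $\F_Q^{m+1}$ from $0$ to $m$. We use two systems of representatives for the $N$ projective points:
\begin{align*}
\mathcal X&=\{x\in\F_Q^{m+1}\setminus\{0\}\mid\text{the last nonzero coordinate of $x$ is }1\},\\
\mathcal Y&=\{y\in\F_Q^{m+1}\setminus\{0\}\mid\text{the first nonzero coordinate of $y$ is }1\}.
\end{align*}
The inner products $w\cdot y$, for $w\in\F_Q^{m+1}$ and $y\in\mathcal Y$, form the usual linear orthogonal array. A row with $w\neq0$ has $Q^m$ nonzero entries, so two distinct rows agree in $N-Q^m$ columns. Two rows indexed by distinct elements of $\mathcal X$ are both nonzero in $Q^{m-1}(Q-1)$ columns.

The opposite normalizations of $\mathcal X$ and $\mathcal Y$ are chosen for the following lemma.

\begin{lemma}\label{lem:oa}
Let $\Phi$ be a map from $\F_Q\times\F_Q$ to an additive abelian group, and let $E$ be an element of that group. Suppose that
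\begin{enumerate}[(a)]
\item $\Phi(a,0)=\Phi(0,a)=0$ and $\sum_c\Phi(a,c)=\sum_c\Phi(c,a)=0$ for all $a$;
\item $\Phi(a,a)=E$ for $a\neq0$;
\item $\sum_c\Phi(a+c,b+c)=-E$ for $a\neq b$.
\end{enumerate}
Then, for $x,x'\in\mathcal X$,
$$
\sum_{y\in\mathcal Y}\Phi(x\cdot y,x'\cdot y)=\begin{cases}Q^mE&\text{if }x=x',\\0&\text{otherwise.}\end{cases}
$$
\end{lemma}
\begin{proof}
The case $x=x'$ follows from (a) and (b). Let $x\neq x'$, and let $h$ be the largest index with $x_h\neq x'_h$. The vectors $y$ whose first nonzero coordinate is in position $i$ contribute
$$
s_i=\sum_{z\in\F_Q^{m-i}}\Phi(x_i+u\cdot z,\ x'_i+u'\cdot z),
$$
where $u=(x_{i+1},\dots,x_m)$ and $u'=(x'_{i+1},\dots,x'_m)$. Each of $u,u'$ is zero or has last nonzero coordinate $1$. If $i<h$, then $u\neq u'$, so either $u,u'$ are linearly independent or exactly one of them is zero. In both cases $s_i=0$ by (a).

Suppose that $x_i=0$ for all $i>h$. Then $\{x_h,x'_h\}=\{0,1\}$, and $s_i=Q^{m-i}\Phi(x_i,x'_i)=0$ for all $i\geq h$.

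Otherwise $x$ and $x'$ have their last nonzero coordinate in the same position $\ell>h$. Then $s_i=0$ for $i>\ell$, while
$$
s_\ell=Q^{m-\ell}E,\qquad s_i=Q^{m-i-1}(Q-1)E\quad(h<i<\ell),\qquad s_h=-Q^{m-h-1}E.
$$
These terms add up to zero.
\end{proof}

\section{Construction}

The letters $\sigma,\tau$ denote signs, which we identify with $\pm1$.

\begin{definition}
A \emph{seed} over $\Gamma$ on an abelian group $G$ of odd order $Q$ consists of partitions
$$
G\setminus\{0\}=S_+\cup S_-,\qquad\widehat G\setminus\{\psi_0\}=T_+\cup T_-
$$
and functions $A_+,A_-,B_+,B_-\colon G\to\Gamma\cup\{0\}$ such that
\begin{enumerate}[(S1)]
\item $P=\one_{S_+}-\one_{S_-}$ has $\widehat P(\psi_0)=0$ and $\widehat P(\psi)=\pm\sqrt Q$ for $\psi\neq\psi_0$;
\item $A_\sigma$ has type $(S_\sigma\cup\{0\},\,T_\sigma\cup\{\psi_0\})$;
\item $B_\sigma$ has type $(S_\sigma,\,T_{-\sigma})$.
\end{enumerate}
\end{definition}

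Thus $A_\sigma$ and $B_\sigma$ have the same support away from $0$, but their transforms have complementary supports. Since $P$ and $\widehat P$ are real, $P(-x)=P(x)$. Hence the matrix $P$ satisfies
\begin{equation}\label{eq:core}
P^\top=P,\qquad P\jj=\zz,\qquad P^2=QI-J.
\end{equation}

For the rest of this section, fix a seed on the additive group of $\F_Q$, and put
$$
U_+=\begin{bmatrix}\zz^\top&\jj^\top\\A_+&B_+\end{bmatrix},\qquad
U_-=\begin{bmatrix}\jj^\top&\zz^\top\\B_-&A_-\end{bmatrix},\qquad
Y=\begin{bmatrix}B_+&B_-\end{bmatrix}.
$$

\begin{lemma}\label{lem:uy}
For all signs $\sigma,\tau$:
\begin{enumerate}[(i)]
\item $U_\sigma U_\sigma^*=QI$.
\item $YY^*=QI-J$.
\item $U_\sigma Y^*=0$.
\item $\overline U_\sigma\overline U_\tau^\top=\frac Q2J+\frac{\sigma\tau}2\bigl((Q+1)I-J\bigr)$.
\item $\overline Y\,\overline Y^\top=\frac{Q+1}2I+\frac{Q-3}2J$ and $\overline U_\sigma\overline Y^\top=\frac{Q-1}2J$.
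\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:corr}, (S2) and (S3),
\begin{gather*}
A_\sigma A_\sigma^*+B_\sigma B_\sigma^*=QI,\qquad B_+B_+^*+B_-B_-^*=QI-J,\\
A_\sigma B_\sigma^*=B_\sigma B_{-\sigma}^*=0,\qquad B_\sigma\jj=\zz.
\end{gather*}
These identities give (i)--(iii).

Next, $2\overline U_\sigma=J+\sigma H$ and $2\overline Y=J+K$, where
$$
H=\begin{bmatrix}-\jj^\top&\jj^\top\\P+I&P-I\end{bmatrix},\qquad K=\begin{bmatrix}P-I&-P-I\end{bmatrix}.
$$
By \eqref{eq:core}, each of $HH^\top$ and $KK^\top$ has the form $2(Q+1)I-2J$, and
$$
HK^\top=0,\qquad H\jj=\zz,\qquad K\jj=-2\jj.
$$
Since $H$ and $K$ have $2Q$ columns, expanding the products gives (iv) and (v).
\end{proof}

For $a\in\F_Q$ define the $(Q+1)\times2Q$ matrix
$$
Z(a)=B_+(a)\,U_++B_-(a)\,U_- .
$$
So $Z(0)=0$, and for $a\in S_\sigma$ the matrix $Z(a)$ is $U_\sigma$ multiplied on the left by an element of $\Gamma$. Let $Y_a$ be the row of $Y$ indexed by $a$. Define the block matrices
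$$
R=\bigl(Z(x\cdot y)\bigr)_{x\in\mathcal X,\ y\in\mathcal Y},\qquad
D=\bigl(Y_{w\cdot y}\bigr)_{w\in\F_Q^{m+1},\ y\in\mathcal Y}.
$$
Their entries lie in $\Gamma\cup\{0\}$, and their sizes are $(Q+1)N\times2QN$ and $Q^{m+1}\times2QN$. Put $k=Q^{m+1}$ and $\lambda=Q^m(Q-1)/2$.

\begin{lemma}\label{lem:rd}
The matrices $R$ and $D$ satisfy:
\begin{enumerate}[(i)]
\item $RR^*=kI$.
\item $DD^*=kI-J$.
\item $RD^*=0$.
\item $\overline R\,\overline R^\top=(k-\lambda)I+\lambda J$.
\item $\overline D\,\overline D^\top=(k-\lambda)I+(\lambda-1)J$.
\item $\overline R\,\overline D^\top=\lambda J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We apply Lemma~\ref{lem:oa} with $\Phi(a,b)=Z(a)Z(b)^*$ and $E=QI$. Condition (a) holds because each $B_\sigma$ vanishes at $0$ and has sum zero. Condition (b) follows from Lemma~\ref{lem:uy}(i). For $a\neq b$,
$$
\sum_c\Phi(a+c,b+c)=\sum_{\sigma,\tau}\sum_cB_\sigma(a+c)\,U_\sigma U_\tau^*\,B_\tau(b+c)^*.
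$$
If $\sigma\neq\tau$, then $\widehat B_\sigma$ and $\widehat B_\tau$ have disjoint supports. Applying \eqref{eq:corr} with $r$ equal to each entry of $U_\sigma U_\tau^*$ shows that the inner sum is zero. By Lemma~\ref{lem:uy}(i) and (ii), the two terms with $\sigma=\tau$ add up to $-QI$. This is condition (c).

(ii): Let $\nu$ be the number of $y\in\mathcal Y$ with $w\cdot y=w'\cdot y$. Thus $\nu=N$ if $w=w'$, and $\nu=N-Q^m$ otherwise. By Lemma~\ref{lem:uy}(ii), the $(w,w')$-entry of $DD^*$ is $Q\nu-N$. This equals $k-1$ in the first case and $-1$ in the second.

(iii): Lemma~\ref{lem:uy}(iii) gives $Z(a)Y_b^*=0$ for all $a,b$.

(iv): By Lemma~\ref{lem:uy}(iv),
$$
\overline{Z(a)}\;\overline{Z(b)}^\top=\frac Q2\,|P(a)P(b)|\,J+\frac{P(a)P(b)}2\bigl((Q+1)I-J\bigr).
$$
By \eqref{eq:core}, Lemma~\ref{lem:oa} applies to $\Phi(a,b)=P(a)P(b)$ with $E=1$. Hence the $(x,x')$-block of $\overline R\,\overline R^\top$ is $\frac Q2\,Q^{m-1}(Q-1)J=\lambda J$ for $x\neq x'$. For $x=x'$ it is
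$$
\frac{Q^m}2\bigl((Q+1)I+(Q-1)J\bigr)=(k-\lambda)I+\lambda J.
$$

(v): By Lemma~\ref{lem:uy}(v), the $(w,w')$-entry is $\frac{Q+1}2\nu+\frac{Q-3}2N$. This equals $k-1$ if $w=w'$, and $k-1-\frac{Q+1}2Q^m=\lambda-1$ otherwise.

(vi): Each block row of $R$ has $Q^m$ nonzero blocks. By Lemma~\ref{lem:uy}(v), each of them contributes $\frac{Q-1}2$ to every entry.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $Q$ be an odd prime power. If the elementary abelian group of order $Q$ carries a seed over $\Gamma$, then a BGW with the parameters \eqref{eq:par} exists for every $m\geq0$.
\end{theorem}
\begin{proof}
Identify the group with $(\F_Q,+)$. Since $Q^{m+1}+(Q+1)N=1+2QN$, the matrix
$$
W=\begin{bmatrix}\jj&D\\\zz&R\end{bmatrix}
$$
is square of order $1+2QN$. Parts (i)--(iii) of Lemma~\ref{lem:rd} give $WW^*=kI$, and parts (iv)--(vi) give $\overline W\,\overline W^\top=(k-\lambda)I+\lambda J$. Now apply Lemma~\ref{lem:bgw}.
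\end{proof}

\begin{remark}
In \cite{KPS} the residual part is obtained by substituting two matrices $U,V$ and their negatives into a classical BGW over $\mathbb Z_4$. For an arbitrary such BGW, the cancellation of the mixed terms there uses $UV^\top=-VU^\top$, whereas the matrices in the arXiv version satisfy $UV^\top=VU^\top\neq0$. The proof of Lemma~\ref{lem:rd}(i) needs no condition on $U_+U_-^*$, and no commutativity of $\Gamma$. Together with Example~\ref{ex:nine} it gives an independent proof of the existence theorem of \cite{KPS}.
\end{remark}

\section{Seeds and the resulting families}

We begin with the seed that gives a matrix with Mathon's parameters.

\begin{example}\label{ex:nine}
Let $L_1,\dots,L_4$ be the subgroups of order $3$ of $G=\F_3^2$. Put $S_+=(L_1\cup L_2)\setminus\{0\}$ and $S_-=(L_3\cup L_4)\setminus\{0\}$, and define
\begin{align*}
A_+&=\one_G-\one_{L_3}-\one_{L_4},&B_+&=\one_{L_1}-\one_{L_2},\\
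A_-&=\one_G-\one_{L_1}-\one_{L_2},&B_-&=\one_{L_3}-\one_{L_4}.
\end{align*}
Let $T_+$ consist of the characters with kernel $L_3$ or $L_4$, and $T_-$ of those with kernel $L_1$ or $L_2$. The transform of $\one_{L_i}$ is $3$ on the characters trivial on $L_i$, and $0$ elsewhere. Hence these data form a seed over $\{1,-1\}$.
\end{example}

For larger planes we use a different choice of $A_\pm$. A \emph{line} will mean a one-dimensional $\F_q$-subspace. The device of splitting the lines into two halves comes from the construction of Hadamard difference sets in \cite{X,WX}.

\begin{lemma}\label{lem:lines}
Let $q$ be an odd prime power with $n\mid\frac{q-1}2$, and let $G$ be a two-dimensional space over $\F_q$. Split its lines into two sets $\mathcal L_+,\mathcal L_-$ of size $\frac{q+1}2$. Let $S_\sigma$ be the set of nonzero vectors on the lines of $\mathcal L_\sigma$, and let $T_\sigma$ be the set of nontrivial characters that are trivial on some line of $\mathcal L_\sigma$. Then {\rm(S1)} holds, with $\widehat P=\sigma q$ on $T_\sigma$, and there are functions $A_\pm$ satisfying {\rm(S2)}.
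\end{lemma}
\begin{proof}
Each nonzero vector lies on exactly one line, and each nontrivial character is trivial on exactly one line. The transform of $\one_L$ is $q$ on the characters trivial on $L$, and $0$ elsewhere. Since $P=\sum_{L\in\mathcal L_+}\one_L-\sum_{L\in\mathcal L_-}\one_L$, the first assertion follows.

Label the lines $L\in\mathcal L_\sigma$ by elements $\gamma_L\in\Gamma$, using every element $\frac{q-1}{2n}$ times and the identity once more. Then $\sum_{L\in\mathcal L_\sigma}\gamma_L=1$ in $\Lambda$. Put
$$
A_\sigma=\sum_{L\in\mathcal L_\sigma}\gamma_L\one_L .
$$
This function equals $1$ at $0$, equals $\gamma_L$ on $L\setminus\{0\}$ for $L\in\mathcal L_\sigma$, and vanishes elsewhere. Its transform is $q$ at $\psi_0$, lies in $q\Gamma$ on $T_\sigma$, and vanishes on $T_{-\sigma}$.
\end{proof}

It remains to choose the halves so that $B_\pm$ exist. In the next lemma, the sets on which $B_\pm$ take the values $1$ and $-1$ are Chen's projective sets of type Q \cite{C}; see also \cite{MX}. We derive the required property from two eigenvectors of the Paley conference matrix.

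\begin{lemma}\label{lem:chen}
For every odd prime power $t$, the elementary abelian group of order $t^4$ carries a seed over $\{1,-1\}$.
\end{lemma}
\begin{proof}
Let $q=t^2$ and $G=\F_q^2$, and put $[x,y]=x_1y_2-x_2y_1$. The lines of $G$ are spanned by $p_\infty=(0,1)$ and $p_c=(1,c)$ for $c\in\F_q$. The quadratic character $\eta$ of $\F_q$ equals $1$ on $\F_t\setminus\{0\}$. Hence the matrix $C=(\eta([p_i,p_j]))$ of order $q+1$ is symmetric, with $C_{\infty c}=1$ and $C_{cc'}=\eta(c'-c)$.

For each sign $\varepsilon$ we construct a $(1,-1)$-vector $u^\varepsilon$ with $Cu^\varepsilon=\varepsilon t\,u^\varepsilon$. Choose $a\in\F_q$ with $\eta(a)=\varepsilon$, an $\F_t$-linear map $\ell\colon\F_q\to\F_t$ with kernel $a\F_t$, and a function $h\colon\F_t\to\{1,-1\}$ with sum $1$. Set
$$
u^\varepsilon_\infty=\varepsilon,\qquad u^\varepsilon_c=h(\ell(c))\quad(c\in\F_q).
$$
The sum of $\eta$ over $\ker\ell$ is $\varepsilon(t-1)$. Its sums over the other $t-1$ fibres of $\ell$ are equal, because nonzero scalars from $\F_t$ permute these fibres transitively. As $\eta$ has total sum zero, each of these sums is $-\varepsilon$. Therefore $(Cu^\varepsilon)_\infty=t=\varepsilon t\,u^\varepsilon_\infty$ and
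$$
(Cu^\varepsilon)_c=\varepsilon+\varepsilon(t-1)u^\varepsilon_c-\varepsilon(1-u^\varepsilon_c)=\varepsilon t\,u^\varepsilon_c .
$$

Since $C$ is symmetric, $u^+$ and $u^-$ are orthogonal. The $(0,\pm1)$-vectors $b^\sigma=\frac12(u^++\sigma u^-)$ therefore have complementary supports of size $\frac{q+1}2$, and
$$
Cb^\sigma=t\,b^{-\sigma}.
$$
Let $\mathcal L_\sigma=\{\F_qp_i\mid b^\sigma_i\neq0\}$. As $q\equiv1\pmod4$, Lemma~\ref{lem:lines} provides (S1) and (S2).

Define $B_\sigma(sp_i)=\eta(s)b^\sigma_i$ for $s\in\F_q$. This function has support $S_\sigma$ and sum zero. Every nontrivial character of $G$ has the form $\psi(x)=\theta([x,s'p_j])$ with $s'\neq0$, and this character is trivial on the line $\F_qp_j$. By \eqref{eq:gauss},
$$
\widehat B_\sigma(\psi)=\sum_ib^\sigma_i\sum_{s}\eta(s)\theta(ss'[p_i,p_j])=g(\eta)\eta(s')(Cb^\sigma)_j=t\,g(\eta)\eta(s')\,b^{-\sigma}_j .
$$
This has modulus $q$ for $\psi\in T_{-\sigma}$ and vanishes for $\psi\in T_\sigma$, which is (S3).
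\end{proof}

For larger groups $\Gamma$ we use cyclotomic classes. When $n=2$ they are the quartic classes that occur in Xia's construction \cite{X,XC}.

\begin{lemma}\label{lem:cyc}
Let $t$ be an odd prime power with $2n\mid t+1$, and let $e\geq1$. Then the elementary abelian group of order $t^{4e}$ carries a seed over $\Gamma$.
\end{lemma}
\begin{proof}
Let $q=t^{2e}$, $Q=q^2$ and $G=\F_Q$, and write $\psi_a(x)=\theta(ax)$. Let $S_+$ be the set of nonzero squares and $S_-$ the set of nonsquares. Every element of $\F_q$ is a square in $\F_Q$, so each $S_\sigma\cup\{0\}$ is a union of $\frac{q+1}2$ lines. Since $2n\mid t+1\mid q-1$, Lemma~\ref{lem:lines} provides $T_\pm$, (S1) and (S2).

Let $C_0$ be the subgroup of index $2n$ in the multiplicative group of $\F_Q$. Suppose that $f\colon\F_Q\to\Lambda$ vanishes at $0$, is constant on the cosets of $C_0$, and has sum zero. Then $f$ is a combination, with coefficients in $\Lambda$, of nontrivial multiplicative characters of order dividing $2n$. By \eqref{eq:gauss} and Lemma~\ref{lem:gauss},
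\begin{equation}\label{eq:inv}
\widehat f(\psi_a)=-q\,f(a^{-1})\qquad(a\neq0).
\end{equation}
Taking $f=P$ and comparing with $\widehat P=\sigma q$ on $T_\sigma$, we find that $T_{-\sigma}=\{\psi_a\mid a\in S_\sigma\}$.

The set $S_\sigma$ is a union of $n$ cosets of $C_0$. Let $B_\sigma$ map these cosets bijectively to $\Gamma$ and vanish elsewhere. Its sum is zero in $\Lambda$. Since $S_\sigma$ is closed under inversion, \eqref{eq:inv} shows that $B_\sigma$ has type $(S_\sigma,T_{-\sigma})$.
\end{proof}

The odd powers of $9$ are reached by a product construction, which combines two ideas of Turyn. The functions $P'$ and $B'_\pm$ below follow his powers of conference matrices \cite{T71}, which extend Goldberg's cube \cite{G}. The functions $A'_\pm$ are a cyclic form of his product in \cite{T84}. The point is that the two constructions lead to the same partitions.

\begin{lemma}\label{lem:power}
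If $G$ carries a seed over $\{1,-1\}$, then so does $G^s$ for every odd $s\geq3$.
\end{lemma}
\begin{proof}
Let $|G|=Q$. Positions $1,\dots,s$ are read cyclically, and characters of $G^s$ are written $\phi=(\phi_1,\dots,\phi_s)$. For $x\in G^s\setminus\{0\}$, let $\alpha_i(x)=\sigma$ if the first nonzero term of $x_i,x_{i+1},\dots$ lies in $S_\sigma$. For nontrivial $\phi$, let $\beta_i(\phi)=\sigma$ if the first nontrivial term of $\phi_i,\phi_{i-1},\dots$ lies in $T_\sigma$. Put
$$
S'_\sigma=\Bigl\{x\neq0\Bigm|\prod_i\alpha_i(x)=\sigma\Bigr\},\qquad
T'_\sigma=\Bigl\{\phi\text{ nontrivial}\Bigm|\prod_i\beta_i(\phi)=\sigma\Bigr\}.
$$

(S2): Write $F_{\sigma,\sigma}=A_\sigma$ and $F_{\sigma,-\sigma}=B_\sigma$. Then $F_{\sigma,\tau}$ has support $S_\sigma$ and its transform has support $T_\tau$, with $0$ and $\psi_0$ adjoined exactly when $\sigma=\tau$. For $\varepsilon\in\{1,-1\}^s$ let
$$
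F_\varepsilon(x)=\prod_iF_{\varepsilon_i,\varepsilon_{i+1}}(x_i),\qquad\text{so that}\qquad
\widehat F_\varepsilon(\phi)=\prod_i\widehat F_{\varepsilon_i,\varepsilon_{i+1}}(\phi_i).
$$
For $x\neq0$, we have $F_\varepsilon(x)\neq0$ if and only if $\varepsilon_i=\alpha_i(x)$ for all $i$. For nontrivial $\phi$, we have $\widehat F_\varepsilon(\phi)\neq0$ if and only if $\varepsilon_{i+1}=\beta_i(\phi)$ for all $i$. At $0$, and at the trivial character, the value is nonzero if and only if $\varepsilon$ is constant. Since $s$ is odd, exactly one constant $\varepsilon$ has product $\sigma$. The nonzero values of $\widehat F_\varepsilon$ have modulus $Q^{s/2}$. Hence
$$
A'_\sigma=\sum_{\varepsilon_1\cdots\varepsilon_s=\sigma}F_\varepsilon
$$
has the type required by (S2).

(S1): A \emph{matching} $M$ is a possibly empty set of disjoint pairs $(i,i+1)$ of positions. The set $O(M)$ of unmatched positions has odd size $s-2|M|$. Define
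\begin{align*}
X_M&=\{x\mid x_i=0\text{ for }(i,i+1)\in M,\ \ x_i\neq0\text{ for }i\in O(M)\},\\
\Psi_M&=\{\phi\mid\phi_{i+1}=\psi_0\text{ for }(i,i+1)\in M,\ \ \phi_i\neq\psi_0\text{ for }i\in O(M)\}.
\end{align*}
The sets $X_M$ partition $G^s\setminus\{0\}$. Indeed, a position with a nonzero entry cannot start a pair. Reading once round the cycle from the next position, $M$ is then determined by the rule that a position not paired with its predecessor starts a pair exactly when its entry is zero. Reading backwards shows likewise that the sets $\Psi_M$ partition the nontrivial characters.

For $(i,i+1)\in M$ we have $\alpha_i=\alpha_{i+1}$ on $X_M$ and $\beta_i=\beta_{i+1}$ on $\Psi_M$. Thus
\begin{equation}\label{eq:prod}
\prod_i\alpha_i=\prod_{i\in O(M)}\alpha_i\ \text{ on }X_M,\qquad
\prod_i\beta_i=\prod_{i\in O(M)}\beta_i\ \text{ on }\Psi_M .
\end{equation}
Suppose that $f_i$, for $i\in O(M)$, are functions on $G$ that vanish at $0$ and have sum zero. Let $[M;f_i]$ be the function equal to $\prod_{i\in O(M)}f_i(x_i)$ on $X_M$ and to $0$ elsewhere. It is a tensor product in which each pair of $M$ contributes $\one_{\{0\}}\otimes\one_G$. Its transform therefore vanishes off $\Psi_M$, and on $\Psi_M$ it equals
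\begin{equation}\label{eq:match}
Q^{|M|}\prod_{i\in O(M)}\widehat f_i(\phi_i).
\end{equation}
By \eqref{eq:prod}, $P'=\one_{S'_+}-\one_{S'_-}$ equals $\sum_M[M;P]$. By \eqref{eq:match}, its transform is $0$ at the trivial character and $\pm Q^{s/2}$ elsewhere.

(S3): Let $B'_\sigma$ be the sum of the functions $[M;B_{\varepsilon_i}]$ over all matchings $M$ and all $\varepsilon\in\{1,-1\}^{O(M)}$ with product $\sigma$. By \eqref{eq:prod}, the supports of the summands partition $S'_\sigma$. By \eqref{eq:match}, the transform of a summand is nonzero at $\phi$ exactly when $\phi\in\Psi_M$ and $\beta_i(\phi)=-\varepsilon_i$ for all $i\in O(M)$, and it then has modulus $Q^{s/2}$. Since $|O(M)|$ is odd, \eqref{eq:prod} shows that these sets of characters partition $T'_{-\sigma}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $t$ be an odd prime power and $e\geq1$. Suppose that one of the following holds:
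\begin{enumerate}[(i)]
\item $\Gamma=\{1,-1\}$, and $Q=t^4$ or $Q=9^e$;
\item $\Gamma$ is a group of order dividing $(t+1)/2$, and $Q=t^{4e}$.
\end{enumerate}
Then for every integer $m\geq0$ there is a
$$
\mathrm{BGW}\left(1+2Q\cdot\frac{Q^{m+1}-1}{Q-1},\ Q^{m+1},\ \frac{Q^m(Q-1)}2;\ \Gamma\right).
$$
For each finite group $\Gamma$, case {\rm(ii)} applies to infinitely many primes $t$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ext} it suffices to have a seed. In case (i), Lemma~\ref{lem:chen} covers $Q=t^4$, and so also $Q=9^e$ with $e$ even. Example~\ref{ex:nine} and Lemma~\ref{lem:power} cover $Q=9^e$ with $e$ odd. Case (ii) is Lemma~\ref{lem:cyc}. By Dirichlet's theorem there are infinitely many primes $t\equiv-1\pmod{2|\Gamma|}$.
\end{proof}

For these matrices $\lambda/k=\frac{Q-1}{2Q}<\frac12$, while classical parameters have $\lambda/k=\frac{r-1}r\geq\frac12$. So none of the parameter sets is classical. The ratio also determines $Q$, so different values of $Q$ give disjoint families. In particular, no member with $Q\neq9$ belongs to the family of \cite{KPS}.

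\begin{example}
Some members of the new families are listed below.
$$
\begin{array}{r|c|l|l}
Q&m&(v,k,\lambda)&\Gamma\\\hline
81&0&(163,81,40)&\mathbb Z_2\\
81&1&(13285,6561,3240)&\mathbb Z_2\\
625&0&(1251,625,312)&\mathbb Z_2,\ \mathbb Z_3\\
729&0&(1459,729,364)&\mathbb Z_2\\
2401&0&(4803,2401,1200)&\mathbb Z_2,\ \mathbb Z_4,\ \mathbb Z_2\times\mathbb Z_2\\
14641&0&(29283,14641,7320)&\mathbb Z_2,\ \mathbb Z_3,\ \mathbb Z_6,\ \mathrm{Sym}(3)
\end{array}
$$
\end{example}

Finally, we show that case (i) lists all the orders for which Theorem~\ref{thm:ext} can be applied over $\{1,-1\}$. The restriction parallels McFarland's theorem on Hadamard difference sets with multiplier $-1$ \cite{M}.

\begin{proposition}\label{prop:nec}
Let $Q$ be a power of an odd prime $p$. The elementary abelian group of order $Q$ carries a seed over $\{1,-1\}$ if and only if $Q$ is a fourth power or a power of $9$.
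\end{proposition}
\begin{proof}
Only necessity remains to be shown. The integer $\widehat A_+(\psi_0)$ has square $Q$, so $Q=q^2$ with $q=p^a$.

Let $\zeta$ be a primitive $p$th root of unity and let $\psi\neq\psi_0$. Exactly one of $\widehat A_+(\psi)$ and $\widehat B_+(\psi)$ is nonzero, so their difference $z\in\mathbb Z[\zeta]$ satisfies $|z|^2=q^2$. The unique prime of $\mathbb Z[\zeta]$ above $p$ is fixed by complex conjugation. Hence $z/q$ is an algebraic integer, and all its conjugates have modulus $1$. By Kronecker's theorem, $z=\pm q\zeta^i$ for some $i$. The function $A_+-B_+$ is odd at $0$ and even at all other points, so $z\equiv1\pmod2$. Thus $2$ divides $1-\zeta^i$. This forces $\zeta^i=1$, since otherwise $1-\zeta^i$ has norm $p$.

So $\widehat A_+$ and $\widehat B_+$ take rational values. Applying the Galois group, we see that $A_+$ and $B_+$ are invariant under multiplication by nonzero elements of $\F_p$. Then $S_+$ is a union of orbits of size $p-1$, and the number of orbits is even because $B_+$ has sum zero. Consequently
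$$
\pm q=\sum_xA_+(x)\equiv A_+(0)=\pm1\pmod{2(p-1)}.
$$
Now $p^2\equiv1\pmod{2(p-1)}$. If $a$ is odd, it follows that $p\equiv\pm1\pmod{2(p-1)}$, and so $p=3$.
\end{proof}

Proposition~\ref{prop:nec} excludes seeds, not balanced weighing matrices. The following part of the question in \cite{KPS} is left open.

\begin{problem}
Decide the existence of a BGW$(2q^2+1,q^2,\frac{q^2-1}2;\{1,-1\})$ when $q$ is an odd power of a prime $p\geq5$. The first case is $(51,25,12)$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BMW}
L. D. Baumert, W. H. Mills and R. L. Ward, Uniform cyclotomy, {\it J. Number Theory} {\bf 14} (1982), 67--82.

\bibitem{C}
Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, {\it Finite Fields Appl.} {\bf 3} (1997), 234--256.

\bibitem{dL}
W. de Launey, GBRD's: some new constructions for difference matrices, generalised Hadamard matrices and balanced generalised weighing matrices, {\it Graphs Combin.} {\bf 5} (1989), 125--135.

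\bibitem{GM}
P. B. Gibbons and R. Mathon, Construction methods for Bhaskar Rao and related designs, {\it J. Aust. Math. Soc., Ser. A} {\bf 42} (1987), 5--30.

\bibitem{G}
K. Goldberg, Hadamard matrices of order cube plus one, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 744--746.

\bibitem{JK}
D. Jungnickel and H. Kharaghani, Balanced generalized weighing matrices and their applications, {\it Le Matematiche} {\bf 59} (2004), 225--261.

\bibitem{KPS}
H. Kharaghani, T. Pender and S. Suda, A family of balanced generalized weighing matrices, arXiv:2103.04583.

\bibitem{KPS2}
H. Kharaghani, T. Pender and S. Suda, Balanced weighing matrices, arXiv:2108.12593.

\bibitem{LN}
R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{M}
R. L. McFarland, Sub-difference sets of Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 54} (1990), 112--122.

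\bibitem{MX}
K. Momihara and Q. Xiang, Generalized constructions of Menon-Hadamard difference sets, arXiv:1905.08470.

\bibitem{T71}
R. J. Turyn, On $C$-matrices of arbitrary powers, {\it Canad. J. Math.} {\bf 23} (1971), 531--535.

\bibitem{T84}
R. J. Turyn, A special class of Williamson matrices and difference sets, {\it J. Combin. Theory Ser. A} {\bf 36} (1984), 111--115.

\bibitem{WX}
R. M. Wilson and Q. Xiang, Constructions of Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 77} (1997), 148--160.

\bibitem{X}
M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, {\it J. Combin. Theory Ser. A} {\bf 61} (1992), 230--242.

\bibitem{XC}
Q. Xiang and Y. Q. Chen, On Xia's construction of Hadamard difference sets, {\it Finite Fields Appl.} {\bf 2} (1996), 87--95.

\end{thebibliography}
\end{document}
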